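\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}{Remark}[section]

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\bbG{{\mathbb G}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cY{{\mathcal Y}}
\def\bH{{\mathbf H}}
\def\bL{{\mathbf L}}
\def\Kbar{{\overline K}}
\def\kbar{{\overline k}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\GSpin}{GSpin}
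\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[A short proof of a local monodromy theorem]{A short proof of the monodromy theorem for abelian surfaces and K3 surfaces with bad reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bhatnagar's theorem on the $p$-adic monodromy of ordinary abelian surfaces, K3 surfaces and points of orthogonal Shimura varieties with bad reduction over $\F_q((t))$. The ramification is controlled by one inequality between valuations and one commutator. The required structure of the Kuga--Satake abelian variety is read off from the list of irreducible representations of $\GL_2$.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
We work over $K=\F_q((t))$, of characteristic $p$, and put $R=\F_q[[t]]$ and $k=\F_q$. We write $\Gamma=\Gal(K^{\mathrm{sep}}/K)=\Aut(\Kbar/K)$, and $I\subset\Gamma$ for the inertia subgroup. For an abelian variety $A$ over $K$, put
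\[
T_pA=\varprojlim_m A[p^m](\Kbar),\qquad V_pA=T_pA\otimes_{\Z_p}\Q_p .
\]
The action of $\Gamma$ on $T_pA$ is the monodromy representation $\rho_A$. Its rank is $\dim A$ exactly when $A$ is ordinary.

For an ordinary elliptic curve, the ramification of this representation is governed by the reduction. The representation is unramified if the reduction is good and ordinary, and trivial if it is split multiplicative. If the reduction is supersingular, then inertia has open image. This goes back to Igusa \cite{Igu68}. Katz \cite{Kat73} gave a proof with formal groups, which Chai \cite{Cha00} carried over to one dimensional formal groups of larger height.

In \cite{Bha24}, Bhatnagar established the corresponding statements at the boundary of orthogonal Shimura varieties. The proof there combines a study of towers of division fields with a computation of weight filtrations in a Clifford algebra. The sequel \cite{Bha26} proves the finite index statement for ordinary semi-stable abelian varieties of any dimension whose reduction has supersingular abelian part. It uses logarithmic $F$-isocrystals, their Tannakian monodromy groups, and a local form of D'Addezio's parabolicity theorem. Our aim is a proof of the main theorems of \cite{Bha24} that needs neither the computations of the first paper nor the machinery of the second. We do not reprove the more general results of \cite{Bha26}.

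\subsection{Main results}
The first statement is \cite[Theorem 1.2]{Bha24}.

\begin{thm}[Abelian surfaces]\label{surfaces}
Let $A/K$ be an ordinary semi-stable abelian surface, and let $A_0$ be the identity component of the special fibre of its N\'eron model.
\begin{enumerate}
\item Assume that $A_0$ is an extension of an elliptic curve $B_0$ by a torus.
\begin{enumerate}
\item For $B_0$ ordinary, $\rho_A(I)$ is unipotent.
\item For $B_0$ supersingular, $\rho_A(I)$ has finite index in $\rho_A(\Gamma)$.
\end{enumerate}
\item If $A_0\simeq\bbG_m^2$, then $\rho_A$ is trivial.
\end{enumerate}
\end{thm}

Next let $L$ be a quadratic lattice of signature $(n,2)$, self-dual at $p$, and let $X$ be an ordinary $K$-point of its orthogonal Shimura variety. As in \cite{Bha24}, the Kuga--Satake abelian variety $\KS(X)$ is taken to be defined over $K$. In other words, $X$ comes with a lift to the GSpin Shimura variety $\cM$. We then have two representations
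\[
\rho_X:\Gamma\to\SO_n(\Z_p),\qquad \rho_{\KS(X)}:\Gamma\to\GL_d(\Z_p),\qquad d=\dim\KS(X),
\]
where $\rho_X$ comes from the slope zero part of the K3 crystal of $X$. The reduction of $X$ has type III if $X$ specialises to a zero dimensional Baily--Borel boundary component, and type II if it specialises to a boundary modular curve. Type II reduction is called ordinary or supersingular according to the resulting point of the modular curve. The second statement is the main result of \cite{Bha24}, Theorem 10.1 there.

\begin{thm}[Orthogonal Shimura varieties]\label{main}
Let $X\in\cM(K)$ be an ordinary point with $\KS(X)$ semi-stable, and let $\rho$ be either $\rho_X$ or $\rho_{\KS(X)}$.
\begin{enumerate}
\item Assume that the reduction of $X$ has type II.
\begin{enumerate}
\item If it is ordinary, then $\rho(I)$ is unipotent.
\item If it is supersingular, then $\rho(I)$ has finite index in $\rho(\Gamma)$.
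\end{enumerate}
\item If the reduction has type III, then $\KS(X)$ reduces to a torus, and $\rho$ is unramified with finite image. When the torus is split, $\rho$ is trivial.
\end{enumerate}
At neat level, semi-stability and the splitting of the torus are automatic.
\end{thm}

When $X$ is the period point of a K3 surface, its K3 crystal is a Tate twist of the primitive crystalline cohomology of the surface \cite{MP15,KMP16}. In this case Theorem \ref{main} is the theorem on K3 surfaces, \cite[Theorem 1.3]{Bha24}.

\begin{rem}\label{extension}
A finite extension of $K$ replaces $\Gamma$ by an open subgroup $\Gamma'$, and $I$ by $I\cap\Gamma'$. Hence the finite index property may be checked after any finite extension. In particular, (1b) holds without semi-stability, and holds for $\rho_X$ even if $X$ lifts to $\cM$ only over an extension of $K$.
\end{rem}

\begin{rem}
In \cite[\S3]{Bha24} the torus is made split by a base change. We have put this convention into the statement, because it is needed at arbitrary level. If the level group contains $-1$, one can twist $X$ by the unramified quadratic character, and this multiplies $\rho_{\KS(X)}$ by that character.
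\end{rem}

\subsection{Strategy of the proof}
We keep Bhatnagar's outline: uniformise the abelian variety, compare the abelian part with a power of an elliptic curve, and pass from $\KS(X)$ to $X$. We also rely on the same foundations, namely Raynaud's uniformisation and the integral models of GSpin Shimura varieties and their compactifications. No result of \cite{Bha24} or \cite{Bha26} is used, and we prove what we need of Igusa's theorem. The savings come at three points.

First, for an elliptic curve we only need inertia to have \emph{infinite} image. This follows from the fact that Verschiebung raises valuations. The argument is a stripped-down form of Katz's, with no Newton polygons and no ramification degrees.

Second, in case (1b) the monodromy has the shape $\left(\begin{smallmatrix}\chi&*\\0&1\end{smallmatrix}\right)$ with $\chi$ a scalar. Commutators with a single element of inertia already fill a finite index subgroup of the unipotent part. Commutators also appear in \cite[\S9]{Bha24}, in an argument that the fields generated by division points of the periods are totally ramified. Asking only for finite index lets us ignore these fields, and removes the need to treat elliptic isogeny factors separately. The use of a homothety in this way is familiar from Sah's lemma and from Kummer theory, as in \cite{Rib79}.

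Third, we do not compute the limit mixed Hodge structure of the Kuga--Satake variety, as is done in \cite[\S8]{Bha24} and \cite{SS20}. Its part of weight $-1$ is a representation of $\GL_2$ or $\bbG_m$, and its Hodge type forces it to be a multiple of the standard representation, or zero. This is the most elementary case of the reasoning in Satake's classification of symplectic embeddings \cite{Sat65}.

\subsection{Organisation of the paper}
Section \ref{sec:elliptic} treats elliptic curves. Section \ref{sec:raynaud} recalls Raynaud's uniformisation, and Section \ref{sec:abelian} proves Theorem \ref{surfaces} in a form valid in every dimension. Section \ref{sec:gspin} compares $\rho_X$ with $\rho_{\KS(X)}$, and Section \ref{sec:boundary} describes the abelian part of the Raynaud extension of $\KS(X)$. Theorem \ref{main} is deduced in Section \ref{sec:final}.

\section{Monodromy of elliptic curves with supersingular reduction}\label{sec:elliptic}

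\begin{prop}[Igusa]\label{igusa}
Let $E$ be an elliptic curve over $R$ with ordinary generic fibre and supersingular special fibre. Let $\chi:\Gamma\to\Z_p^\times$ give the action on $T_pE$. Then $\chi(I)$ is infinite.
\end{prop}

\begin{proof}
Suppose that $\chi(I)$ is finite. After a finite extension of $K$, the character $\chi$ takes values in the torsion-free group $1+p^2\Z_p$, and then $\chi(I)=1$.

Write $\mathsf F:E^{(p^m)}\to E^{(p^{m+1})}$ and $\mathsf V:E^{(p^{m+1})}\to E^{(p^m)}$ for Frobenius and Verschiebung. Choose a generator $(y_m)_{m\geq1}$ of $T_pE$ and put $x_m=\mathsf F^m y_m\in E^{(p^m)}(\Kbar)$. Since $\mathsf F$ is injective on $\Kbar$-points and $\mathsf V\mathsf F=p$, we have
\[
x_m\neq0,\qquad \mathsf V^m x_m=0,\qquad \mathsf Vx_{m+1}=x_m .
\]
The kernel of $\mathsf V^m$ is \'etale over $K$, because $E_K$ is ordinary. So $x_m$ is defined over $K^{\mathrm{sep}}$, and being fixed by $I$, it is defined over an unramified extension of $K$. It reduces to the origin, because a supersingular curve has no point of order $p$. Its coordinate $z_m$ in the formal group of $E^{(p^m)}$ therefore has valuation $v(z_m)\in\Z_{>0}$, where $v(t)=1$.

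On the special fibre $\mathsf V$ is inseparable. Hence on formal groups it is given by a series $a_mz+z^2g_m(z)$ with $a_m\in tR$ and $g_m\in R[[z]]$. This gives $v(z_m)>v(z_{m+1})$ for all $m$, which is impossible for a sequence of positive integers.
\end{proof}

\section{Raynaud's uniformisation and the $p$-power torsion}\label{sec:raynaud}

We use the uniformisation theorem in the following form; see \cite{Ray71}, \cite[\S1]{BL91} and \cite[Chapters II and III]{FC90}.

\begin{thm}[Raynaud]\label{raynaud}
Let $A/K$ be a semi-stable abelian variety. There is an extension
\[
0\to T\to Z\to B\to0
\]
of an abelian scheme by a torus over $R$, having the same $t$-adic completion as the identity component of the N\'eron model of $A$. Its formation commutes with finite extensions of $K$. There are a $\Gamma$-stable free abelian subgroup $M\subset Z(\Kbar)$ of rank $\dim T$ and $\Gamma$-equivariant isomorphisms
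\[
A(\Kbar)\simeq Z(\Kbar)/M,\qquad M\otimes\Q\simeq X^*(T)\otimes\Q .
\]
\end{thm}

We call $Z$ the Raynaud extension of $A$ and $B$ its abelian part, and we write $B_0$ and $T_0$ for the special fibres of $B$ and $T$. Since $T$ is a torus over $R$, the action of $\Gamma$ on $M$ is unramified with finite image. It is trivial if and only if $T_0$ is split.

\begin{cor}\label{sequence}
There is an exact sequence of $\Gamma$-modules
\begin{equation}\label{eq:tate}
0\to T_pB\to T_pA\to M\otimes\Z_p\to0 .
\end{equation}
If $A$ is ordinary, so is $B_K$.
\end{cor}

\begin{proof}
Multiplication by $p^m$ is bijective on $T(\Kbar)$. It is therefore surjective on $Z(\Kbar)$, with kernel isomorphic to $B[p^m](\Kbar)$. It is injective on $M$, so the snake lemma gives
\[
0\to B[p^m](\Kbar)\to A[p^m](\Kbar)\to M/p^mM\to0 .
\]
These groups are finite, so the inverse limit is exact. The last assertion follows by comparing ranks.
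\end{proof}

\section{Monodromy theorem for semi-stable abelian varieties}\label{sec:abelian}

\begin{lem}\label{commutator}
Let $\rho:\Gamma\to\GL_{r+s}(\Q_p)$, with $r\geq1$, be a continuous representation of the form
\[
\rho=\begin{pmatrix}\chi\cdot1_r&*\\0&1_s\end{pmatrix}
\]
for a character $\chi:\Gamma\to\Z_p^\times$. If $\chi(I)$ is infinite, then $\rho(I)$ has finite index in $\rho(\Gamma)$.
\end{lem}

\begin{proof}
The upper right block identifies $U=\rho(\ker\chi)$ with a compact additive subgroup of $\Q_p^{rs}$. So $U$ is a finitely generated $\Z_p$-module. Choose $\tau\in\rho(I)$ whose upper left block is a scalar $c\neq1$. For $g=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)\in U$ we have
\[
\tau g\tau^{-1}g^{-1}=\begin{pmatrix}1&(c-1)u\\0&1\end{pmatrix}.
\]
This element lies in $\rho(I)$, because $\rho(I)$ is normal in $\rho(\Gamma)$. Thus $U\cap\rho(I)$ contains $(c-1)U$, which has finite index in $U$. Also $\chi(I)$ has finite index in $\Z_p^\times$, being closed and infinite. Hence
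\[
[\rho(\Gamma):\rho(I)]=[\chi(\Gamma):\chi(I)]\cdot[U:U\cap\rho(I)]<\infty.\qedhere
\]
\end{proof}

\begin{thm}\label{abelian}
Let $A/K$ be an ordinary semi-stable abelian variety, with $T$ and $B$ as in Theorem \ref{raynaud}.
\begin{enumerate}
\item If $B=0$, then $\rho_A$ is unramified with finite image, and is trivial when $T_0$ is split.
\item If $B_0$ is ordinary, then $(\rho_A(\sigma)-1)^2=0$ for every $\sigma\in I$.
\item Assume that, over a finite extension of $K$, the generic fibre of $B$ is isogenous to $E^r$, where $E$ is an elliptic curve with good supersingular reduction. Then $\rho_A(I)$ has finite index in $\rho_A(\Gamma)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By \eqref{eq:tate} we have $T_pA\simeq M\otimes\Z_p$.

(2) The reduction map $B[p^m](\Kbar)\to B_0[p^m](\kbar)$ is $\Gamma$-equivariant, and is surjective because $B[p^m]$ is finite and flat over $R$. Both groups have order $p^{m\dim B_0}$, so it is bijective. Hence $I$ acts trivially on both ends of \eqref{eq:tate}.

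(3) By (1) we may assume $r\geq1$. By Remark \ref{extension} we may assume that $E$ and the isogeny are defined over $K$, that $E$ extends to an elliptic curve over $R$, and that $\Gamma$ acts trivially on $M$. The curve $E$ is ordinary by Corollary \ref{sequence}. So $\Gamma$ acts on $V_pB\simeq(V_pE)^r$ through the character $\chi$ of Proposition \ref{igusa}. By \eqref{eq:tate}, Lemma \ref{commutator} applies to $V_pA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surfaces}]
Here $B$ is an elliptic curve with special fibre $B_0$, or is zero. Apply Theorem \ref{abelian}, taking $E=B_K$ in part (3).
\end{proof}

\section{GSpin Shimura varieties and the two monodromy representations}\label{sec:gspin}

\subsection{The Kuga--Satake abelian scheme and the K3 crystal}
The following facts are taken from \cite{MP16} and \cite[\S4]{AGHMP18}. Let $G=\GSpin(L_{\Z_{(p)}})$, and fix a level $G(\Z_p)\mathsf K^p$ with $\mathsf K^p\subset G(\A_f^p)$ compact open. We call the level neat if $\mathsf K^p$ is neat. Let $\cM$ be the integral canonical model over $\Z_{(p)}$ of the associated Shimura variety \cite{Kis10,KMP16}. It is a smooth scheme at neat level, and a Deligne--Mumford stack in general.

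The action of $G_\Q$ on the Clifford algebra $H$ of $L_\Q$ by left multiplication gives the polarised Kuga--Satake abelian scheme over $\cM$. Its fibre at $X\in\cM(K)$ is $A=\KS(X)$. The action of $\Gamma$ on the prime-to-$p$ Tate module of $A$ factors through $\mathsf K^p$. (Using the even Clifford algebra instead gives an abelian variety whose square is isogenous to $A$, so this choice does not affect Theorem \ref{main}.)

Put $W=W(\Kbar)$ and $\bH=H^1_{\mathrm{cris}}(A_{\Kbar}/W)[1/p]$. This is an isocrystal with slopes in $[0,1]$, with a semilinear action of $\Gamma$ that commutes with the Frobenius $\varphi$. After inverting $p$, the K3 crystal of $X$ gives a $\Gamma$-stable sub-isocrystal
\[
\bL\subset\End(\bH)
\]
of rank $n+2$. It carries a non-degenerate symmetric pairing, compatible with $\varphi$, such that $ef+fe=(e,f)\cdot\mathrm{id}_{\bH}$ for $e,f\in\bL$. The point $X$ is \emph{ordinary} if $\bL$ has slopes $-1,0,1$ with multiplicities $1,n,1$. In that case $\rho_X\otimes\Q_p$ is by definition the action of $\Gamma$ on $\bL^{\varphi=1}$.

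\subsection{Comparison of the representations}
The first assertion of the next lemma is known, and is attributed to Ogus in \cite{Bha24}. We include a proof.

\begin{lem}\label{compare}
If $X$ is ordinary, then $A=\KS(X)$ is ordinary, and $\rho_X\otimes\Q_p$ is a subrepresentation of $\End(V_pA)^{\oplus2}$.
\end{lem}

\begin{proof}
We use subscripts for the slope decompositions. The lines $\bL_1$ and $\bL_{-1}$ are dual under the pairing, so there are $e\in\bL_1$ and $f\in\bL_{-1}$ with $ef+fe=\mathrm{id}_{\bH}$. Since $\bL\otimes\bH\to\bH$ is a map of isocrystals, $e\bH_\lambda\subset\bH_{\lambda+1}$ and $f\bH_\lambda\subset\bH_{\lambda-1}$. For $0<\lambda<1$ both targets vanish, so $\bH_\lambda=0$. Thus $A$ is ordinary.

It follows that
\[
\bL^{\varphi=1}\subset\End(\bH)^{\varphi=1}=\End(\bH_0)^{\varphi=1}\oplus\End(\bH_1)^{\varphi=1}.
\]
Dieudonn\'e theory gives $\bH_0\simeq(V_pA)^\vee\otimes_{\Q_p}W[1/p]$, and the polarisation identifies $\bH_1$ with $\bH_0^\vee$, with Frobenius multiplied by $p$. Both identifications respect $\Gamma$. So each of the two summands is isomorphic to $\End(V_pA)$ as a representation of $\Gamma$.
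\end{proof}

\section{The boundary and the Raynaud extension of the Kuga--Satake variety}\label{sec:boundary}
In this section the level is neat.

\subsection{Compactifications}
We recall the standard description of the boundary. See \cite[Chapter 4]{Pin90} and \cite[\S2]{MP19} for the general theory, and \cite[\S4]{HMP20} for the GSpin case.

A cusp determines an isotropic subspace $J\subset L_\Q$ of dimension one or two, and a pure Shimura datum with group $\GL(J)$. The points of this datum give $J$ the Hodge type $(-1,-1)$ if $J$ is a line, and the type $\{(-1,0),(0,-1)\}$ if $J$ is a plane. As for every Shimura datum of Hodge type, the cusp also gives a filtration of $H$ with weights $-2,-1,0$. The group of the pure datum acts on the graded pieces, and only the Hodge types $(-1,0)$ and $(0,-1)$ occur in $\gr_{-1}H$. (The group is the same for $\GSpin$ as for $\SO$: it acts trivially on $\gr_0H\neq0$, so it contains no nontrivial central scalar of $\GSpin$.)

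Let $\cY$ be the smooth integral canonical model over $\Z_{(p)}$ of the pure Shimura variety of the cusp. By \cite{MP19}, the Baily--Borel compactification has an integral model $\cM^{\mathrm{BB}}$, whose boundary strata are quotients of these schemes $\cY$ by finite groups. Each $\cY$ carries an abelian scheme $\cB$, pulled back from the Siegel boundary, whose rational homology at a complex point is the Hodge structure $\gr_{-1}H$. If $J$ is a plane, then $\cY$ is a modular curve of level prime to $p$, and its universal elliptic curve $\cE$ has rational homology $J$.

\begin{defn}
Let $X\in\cM(K)$ specialise to a point $x_0$ of the boundary of $\cM^{\mathrm{BB}}$. The reduction of $X$ has \emph{type III} if the subspace $J$ of the stratum of $x_0$ is a line, and \emph{type II} if it is a plane. In the second case it is \emph{ordinary} or \emph{supersingular} according to the fibre of $\cE$ at a point of $\cY$ above $x_0$. At a level that is not neat, one first lifts $X$ to a neat level over a finite extension of $K$.
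\end{defn}

We need one general fact about toroidal compactifications of Hodge type. It is part of \cite[Theorems 1--3 and Theorem 4.1.5]{MP19}. The charts there are normalisations of the Siegel charts of \cite[Chapter IV]{FC90}, and property (2) is pulled back from the Siegel case; see \cite[\S2.2]{MP19}.

\begin{thm}[Faltings--Chai, Madapusi Pera]\label{toroidal}
There is a proper $\Z_{(p)}$-scheme $\cM^{\mathrm{tor}}\supset\cM$, with a map to $\cM^{\mathrm{BB}}$ extending the identity of $\cM$, over which the Kuga--Satake scheme extends to a semi-abelian scheme $\cG$. Its boundary is a union of locally closed strata $S$, each belonging to a cusp. The formal completion $\widehat S$ of $\cM^{\mathrm{tor}}$ along $S$ has a morphism $\pi:\widehat S\to\cY$ such that:
\begin{enumerate}
\item the map $S\to\cM^{\mathrm{BB}}$ is the composite of $\pi|_S$ with $\cY\to\cM^{\mathrm{BB}}$;
\item over $\widehat S$, the group $\cG$ is an extension of $\pi^*\cB$ by a torus.
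\end{enumerate}
\end{thm}

\subsection{The abelian part}

\begin{lem}\label{gl2}
If $J$ is a line, then $\cB=0$. If $J$ is a plane, there is an integer $r\geq0$ such that $\cB_y$ is isogenous to $\cE_y^{\,r}$ for all $y\in\cY(\kappa)$, where $\kappa$ is $\Kbar$ or $\kbar$.
\end{lem}

\begin{proof}
Decompose $\gr_{-1}H$ into irreducible representations of $\GL(J)$ over $\Q$. If $J$ is a line, these have the form $J^{\otimes b}$ with $b\in\Z$, and have even weight. Hence $\gr_{-1}H=0$.

If $J$ is a plane, they have the form $\Sym^aJ\otimes(\det J)^b$ with $a\geq0$ and $b\in\Z$. This representation has weight $-a-2b$ and has $a+1$ distinct Hodge types. If it occurs in $\gr_{-1}H$, then $a+2b=1$ and $a\leq1$, so $(a,b)=(1,0)$. Thus $\gr_{-1}H\simeq J^{\oplus r}$ for some $r$, and $\cB$ is isogenous to $\cE^r$ at every complex point of $\cY$.

Now let $y\in\cY(\kappa)$. By smoothness, $y$ lifts to $\tilde y\in\cY(W(\kappa))$. An algebraic closure of $W(\kappa)[1/p]$ has characteristic zero and the cardinality of the continuum, so it is isomorphic to $\C$. Hence $\tilde y^*\cB$ and $\tilde y^*\cE^r$ are isogenous over a finite extension of $W(\kappa)[1/p]$. By the N\'eron property, the isogeny extends to an isogeny over the valuation ring of that extension. Its special fibre is the required isogeny over $\kappa$.
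\end{proof}

\begin{prop}\label{ks}
Let $X\in\cM(K)$ have reduction of type II or III. Then $\KS(X)$ is semi-stable. Let $B$ be its abelian part.
\begin{enumerate}
\item In type II, there is an elliptic curve $E$ over $R$ such that $B$ is isogenous to $E^r$ over $\Kbar$ and over $\kbar$. The special fibre of $E$ is ordinary or supersingular according as the reduction of $X$ is.
\item In type III, we have $B=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By properness, $X$ extends to an $R$-point of $\cM^{\mathrm{tor}}$, whose closed point lies in a boundary stratum $S$. The pullback of $\cG$ is a semi-abelian scheme over $R$ with generic fibre $\KS(X)$. So $\KS(X)$ is semi-stable, and this pullback is the identity component of its N\'eron model.

The compatible maps $\Spec R/t^m\to\widehat S\xrightarrow{\pi}\cY$ define a point $y\in\cY(R)$. By Theorem \ref{toroidal}(1), the closed point of $y$ lies above the specialisation of $X$ in $\cM^{\mathrm{BB}}$. By Theorem \ref{toroidal}(2), the abelian schemes $B$ and $y^*\cB$ have isomorphic $t$-adic completions, so they are isomorphic. Now apply Lemma \ref{gl2}, with $E=y^*\cE$ in type II.
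\end{proof}

\section{Monodromy theorem for orthogonal Shimura varieties}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{main}]
Put $A=\KS(X)$, which is ordinary by Lemma \ref{compare}, and let $B$ be its abelian part. Over a finite extension of $K$, the point $X$ lifts to a neat level and Proposition \ref{ks} applies. The formation of $B$ commutes with this extension. We conclude that $B=0$ in type III, and that $B_0$ is ordinary in the ordinary case of type II. In the supersingular case, the generic fibre of $B$ is isogenous over a finite extension to a power of an elliptic curve with good supersingular reduction. These are the three hypotheses of Theorem \ref{abelian}. Applied over $K$ itself, that theorem gives (2), (1a) and (1b) for $\rho_A$.

By Lemma \ref{compare}, $\rho_X(\sigma)$ is unipotent whenever $\rho_A(\sigma)$ is, and $\rho_X$ factors through the group $\rho_A(\Gamma)$. The first fact gives (1a) for $\rho_X$, and the second gives (1b) and (2).

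Finally, assume that the level is neat. Then $A$ is semi-stable by Proposition \ref{ks}. Let $\sigma\in\Gamma$, and let $\zeta$ be an eigenvalue of $\sigma$ on the lattice $M$ of Theorem \ref{raynaud}. Since $\sigma$ has finite order on $M$, this is a root of unity. For every prime $\ell\neq p$, the snake lemma shows, as in Corollary \ref{sequence}, that $M\otimes\Z_\ell$ is a quotient of $T_\ell A$. So $\zeta$ is an eigenvalue of every $\ell$-component of the element of $\mathsf K^p$ by which $\sigma$ acts. Neatness gives $\zeta=1$. Hence $\Gamma$ acts trivially on $M$, and $T_0$ is split.
\end{proof}

\end{document}
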